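\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{warning}{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A note on the cobordism of Brieskorn knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, two Brieskorn polynomials with cobordant links have the same exponents. This confirms a conjecture of Blanl{\oe}il and Saeki. A single weighted average of the Tristram-Levine signatures recovers the exponents.
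In the opposite direction, we show that for weighted homogeneous polynomials this average is the only obstruction to cobordism that survives the addition of Brieskorn polynomials in new variables. As a consequence, there are Brieskorn knots that are cobordant, but not isotopic, to the links of other weighted homogeneous polynomials.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1974, Durfee asked whether cobordant algebraic knots are isotopic~\cite{Durfee}. For plane curve singularities they are, by work of L\^e~\cite{Le}, while Du~Bois and Michel found counterexamples in high dimensions~\cite{DuBoisMichel}. For the most classical algebraic knots, the links of the Brieskorn polynomials $z_0^{a_0}+\dots+z_n^{a_n}$, Blanl{\oe}il and Saeki conjectured that the answer is positive~\cite{BS1,BS2}. Our first result proves their conjecture.

It builds on earlier work of Blanl{\oe}il and Saeki. The exponents were known to be isotopy invariants~\cite{YoshinagaSuzuki}. In~\cite{BS1} they are shown to be cobordism invariants for $n\leq 2$, and for all $n$ provided that neither polynomial has an exponent that is a multiple of another one. Further cases are treated in~\cite{BS2}. The paper~\cite{BS1} also translates Witt equivalence of the real Seifert forms into a family of identities between products of cotangents.

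A related calculation appears in the note of Feller and Park on clasp numbers~\cite{FellerPark}. They compare torus knots $T_{p,q}$ and $T_{p',q'}$ with $pq=p'q'$, whose signature functions jump along a common grid. They regard the Tristram-Levine signatures as a family of real-valued homomorphisms, and use the Hirzebruch-Brieskorn formula to locate the first places where the two knots behave differently; compare also Litherland~\cite{Litherland}. Torus knots are Brieskorn knots with $n=1$, and we use the same formula for all $n$. With many variables, the signs of the early jumps are irregular. We look for an extremal place of disagreement after a Fourier transform, where the places are ordered by the conductor of a Dirichlet character.

Let $f$ be a complex polynomial in $n+1$ variables with $f(0)=0$ and an isolated critical point at $0$. Its \emph{algebraic knot} $K_f\subset S^{2n+1}$ is the intersection of $f^{-1}(0)$ with a small sphere. We call $K_f$ \emph{spherical} if it is a homotopy sphere. Two algebraic knots $K_f$ and $K_g$ are \emph{cobordant} if they are the two ends of a smoothly and properly embedded oriented copy of $K_f\times[0,1]$ in $S^{2n+1}\times[0,1]$. For a tuple $a=(a_0,\dots,a_n)$ of integers $a_j\geq2$, we write $K(a)$ for the algebraic knot of $z_0^{a_0}+\dots+z_n^{a_n}$. Finally, we set
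\[
\nu(K_f)=\frac{\pi}{2}\int_{-1/2}^{1/2}\sigma_t(K_f)\cos(\pi t)\,dt,
\]
where $\sigma_t$ is the Tristram-Levine signature at $-e^{2\pi it}$, normalized as in Section~\ref{sec:setup}.

\begin{theorem}\label{thm:main}
Let $n\geq1$, and let $a$ and $b$ be $(n+1)$-tuples of integers greater than~$1$. If $K(a)$ and $K(b)$ are cobordant, then $a$ and $b$ agree up to order.

In fact, the same conclusion holds as soon as $\nu(K(a))=\nu(K(b))$.
\end{theorem}

There is no divisibility hypothesis, and the knots need not be spherical. The equality $\nu(K(a))=\nu(K(b))$ is the first of the cotangent identities of~\cite{BS1}. The new point is that this identity alone determines the exponents. We prove this in Section~\ref{sec:main} using the non-vanishing of $L(1,\chi)$, in the tradition of Franz's independence lemma~\cite{Franz,Bass} and of its application to lens spaces by Atiyah and Bott~\cite{AtiyahBott}.

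Permutations of the coordinates lie in the connected group $U(n+1)$, so we obtain the following characterizations.

\begin{corollary}
For $a$ and $b$ as in Theorem~\ref{thm:main}, each of the following conditions implies the others.
\begin{enumerate}
\item The knots $K(a)$ and $K(b)$ are isotopic.
\item The knots $K(a)$ and $K(b)$ are cobordant.
\item The signature functions of $K(a)$ and $K(b)$ agree almost everywhere.
\item The tuples $a$ and $b$ agree up to order.\qed
\end{enumerate}
\end{corollary}

One might hope to extend Theorem~\ref{thm:main} to all weighted homogeneous polynomials, or to promote it to a linear independence statement like Litherland's for torus knots~\cite{Litherland}. Our second result shows that both extensions fail. We write $\mathcal{C}_{2n-1}$ for the cobordism group of knotted homotopy $(2n-1)$-spheres in $S^{2n+1}$.

\begin{theorem}\label{thm:stable}
Let $f_1,\dots,f_s$ be weighted homogeneous polynomials with isolated critical points, all in the same number (at least two) of variables, and let $e_1,\dots,e_s\in\Z$. Then
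\[
e_1\nu(K_{f_1})+\dots+e_s\nu(K_{f_s})=0
\]
if and only if there is a Brieskorn polynomial $h$ in at least two new variables such that the knots $K_{f_i+h}$ are spherical and
\[
e_1[K_{f_1+h}]+\dots+e_s[K_{f_s+h}]=0
\]
in the knot cobordism group.
\end{theorem}

Adding powers of new variables is also how Du~Bois and Michel obtain their spherical examples~\cite{DuBoisMichel}. Our polynomial $h$ is explicit (see Proposition~\ref{prop:explicit}), which leads to concrete relations.

\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}
\item\label{it:dep} In $\mathcal{C}_5$ we have
\[[K(4,4,3,7)]=2[K(2,4,3,7)]+[K(2,2,3,7)].\]
For every $n\geq3$, the spherical Brieskorn knots are linearly dependent in $\mathcal{C}_{2n-1}$.
\item\label{it:wh} For every $n\geq6$, the algebraic knots of
\begin{align*}
f&=z_0^6+z_1^{12}+z_2^2+z_3^2+z_4^{23}+z_5^5+z_6^3+\dots+z_n^3\quad\text{and}\\
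g&=z_0^6+z_0z_1^2+z_2^4+z_3^4+z_4^{23}+z_5^5+z_6^3+\dots+z_n^3
\end{align*}
are spherical and cobordant. They are not isotopic, since $f$ and $g$ have different Milnor numbers.
\end{enumerate}
\end{corollary}

Thus Durfee's question has a positive answer for Brieskorn polynomials, and a negative one for weighted homogeneous polynomials, even when one of the two is Brieskorn. Our arguments leave the following open.

\begin{question}
For $3\leq n\leq5$, are cobordant links of weighted homogeneous polynomials isotopic?
\end{question}

\begin{question}
For $n\geq3$, are the knots $K(a)$ with pairwise coprime exponents $a_0<\dots<a_n$ linearly independent in $\mathcal{C}_{2n-1}$?
\end{question}

\section{Cobordism invariants from signature functions}\label{sec:setup}

We begin with standard facts; see~\cite{Milnor,AGV}. The knot $K_f$ is $(n-2)$-connected and bounds the Milnor fiber $F_f$, which is homotopy equivalent to a wedge of $n$-spheres. The number of these spheres is the Milnor number $\mu(f)$. It is an isotopy invariant of $K_f$, because $F_f$ is homotopy equivalent to the infinite cyclic cover of the complement.

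The Seifert form on $\widetilde H_n(F_f;\Z)$ is unimodular. Let $L_f$ be a matrix for it, multiplied by the sign, depending only on $n$, for which $z_0^2+\dots+z_n^2$ has the matrix~$(1)$. With this normalization, Sakamoto's theorem~\cite{Sakamoto} reads
\begin{equation}\label{eq:TS}
L_{f+h}=L_f\otimes L_h
\end{equation}
in suitable bases, whenever $f$ and $h$ have disjoint sets of variables. For an invertible real matrix $L$, we put
\[T_L=(L^{\top})^{-1}L.\]
The homological monodromy of $f$ is $T_{L_f}$, up to sign and inversion. It has finite order if $f$ is weighted homogeneous.

We call $L$ \emph{metabolic} if its bilinear form vanishes on a subspace of half the dimension. The next lemma is well known~\cite{Levine,BlanloeilMichel}. We include the dimension count, since we use it for non-spherical knots and for all $n\geq1$.

\begin{lemma}\label{lem:metabolic}
If $K_f$ and $K_g$ are cobordant, then $L_f\oplus-L_g$ is metabolic over $\Q$.
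\end{lemma}

\begin{proof}
We use rational coefficients. Let $X\cong K_f\times[0,1]$ be a cobordism. By the Pontryagin-Thom construction, the closed $2n$-manifold $\Sigma=F_f\cup X\cup -F_g$ bounds a compact oriented submanifold $W\subset S^{2n+1}\times[0,1]$. Let $M$ be the kernel of
\[H_n(F_f)\oplus H_n(F_g)\longrightarrow H_n(\Sigma)\longrightarrow H_n(W).\]
Pushing chains off $W$ shows that $L_f\oplus-L_g$ vanishes on $M$.

The Mayer-Vietoris sequence gives $\widetilde H_i(\Sigma)=0$ for $i<n$. Since $\chi(K_f)=0$, we also have $\chi(\Sigma)=\chi(F_f)+\chi(F_g)$. By Poincar\'e duality, it follows that $\dim H_n(\Sigma)=\mu(f)+\mu(g)$. The image of $H_n(\Sigma)$ in $H_n(W)$ has half this dimension. Hence $\dim M\geq(\mu(f)+\mu(g))/2$.
\end{proof}

For an invertible real matrix $L$ and $t\in\R$, let $\sigma_t(L)$ be the signature of the Hermitian matrix
\[e^{\pi it}L+e^{-\pi it}L^{\top}.\]
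For $|t|<1/2$ and $\omega=-e^{2\pi it}$, this matrix is a positive multiple of $(1-\omega)L+(1-\overline\omega)L^{\top}$. So $\sigma_t$ is the Tristram-Levine signature~\cite{Tristram,Levine} at $\omega$. For odd integers $\ell$, we define
\[
\nu_\ell(L)=\frac{\pi\ell}{2}\sin\Bigl(\frac{\pi\ell}{2}\Bigr)\int_{-1/2}^{1/2}\sigma_t(L)\,e^{-\pi i\ell t}\,dt .
\]
We write $\sigma_t(K_f)=\sigma_t(L_f)$ and $\nu_\ell(K_f)=\nu_\ell(L_f)$. Since $\sigma_{-t}=\sigma_t$, each $\nu_\ell$ is real, and $\nu_1$ is the invariant $\nu$ from the introduction.

\begin{warning}
With our normalization, positive torus knots have positive signatures. Our sign is thus opposite to that of~\cite{FellerPark}, and our parameter $t$ is shifted by $1/2$.
\end{warning}

Clearly $\nu_\ell$ is additive under block sum, and $\nu_\ell(-L)=-\nu_\ell(L)$. The Hermitian matrix above is invertible for all but finitely many $t\in[-1/2,1/2]$, and for those $t$ its signature is zero if $L$ is metabolic. Hence $\nu_\ell$ vanishes on metabolic matrices. By Lemma~\ref{lem:metabolic},
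\begin{equation}\label{eq:invariance}
\nu_\ell(K_f)=\nu_\ell(K_g)\quad\text{whenever $K_f$ and $K_g$ are cobordant.}
\end{equation}

For finite order monodromy, these integrals are sums of roots of unity.

\begin{lemma}\label{lem:phases}
Let $L$ be an invertible real $\mu\times\mu$ matrix with $T_L^N=1$. Then there is an invertible complex matrix $P$ such that
\[\overline P^{\top}LP=\diag(e^{\pi i\beta_1},\dots,e^{\pi i\beta_\mu})\quad\text{with }\beta_k\in\R/2\Z.\]
For any such $P$, the $k$-th column is an eigenvector of $T_L$ with eigenvalue $e^{2\pi i\beta_k}$, so that $\beta_k\in\frac1N\Z/2\Z$. Moreover,
\begin{equation}\label{eq:phases}
\sigma_t(L)=\sum_k\sgn\cos\pi(t+\beta_k)\qquad\text{and}\qquad\nu_\ell(L)=\sum_ke^{\pi i\ell\beta_k}.
\end{equation}
\end{lemma}

\begin{proof}
Write $T=T_L$ and $L(x,y)=\overline x^{\top}Ly$. Then
\[L(Tx,Ty)=L(x,y)\qquad\text{and}\qquad L(x,y)=\overline{L(Ty,x)}.\]
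By the first identity, distinct eigenspaces of $T$ are orthogonal. By the second, $e^{-\pi i\beta}L$ is Hermitian on the eigenspace of $e^{2\pi i\beta}$. Diagonalizing these Hermitian forms with entries $\pm1$ gives $P$.

If $D=\overline P^{\top}LP$ is diagonal, then $\overline P^{\top}L^{\top}P=\overline D$. Hence $P^{-1}TP=\overline D^{-1}D$, and the formula for $\sigma_t$ follows as well. For odd $\ell$, the function $e^{-\pi i\ell t}\sgn\cos\pi(t+\beta)$ has period~$1$. Its integral over a period is
\[
e^{\pi i\ell\beta}\int_{-1/2}^{1/2}e^{-\pi i\ell u}\,du=e^{\pi i\ell\beta}\,\frac{2\sin(\pi\ell/2)}{\pi\ell},
\]
which gives the formula for $\nu_\ell$.
\end{proof}

We call the $\beta_k$ the \emph{phases} of $L$. The phases of a tensor product are the pairwise sums of the phases of the factors. Hence, by~\eqref{eq:TS} and~\eqref{eq:phases},
\begin{equation}\label{eq:mult}
\nu_\ell(L_{f+h})=\nu_\ell(L_f)\,\nu_\ell(L_h)
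\end{equation}
for weighted homogeneous $f$ and $h$ in disjoint sets of variables.

\section{Theorem~\ref{thm:main} via signature calculations and cyclotomic numbers}\label{sec:main}

Theorem~\ref{thm:main} rests on two statements. The first is the Fourier transform of the Hirzebruch-Brieskorn formula; compare~\cite{BS1}.

\begin{lemma}\label{lem:cot}
For every tuple $a=(a_0,\dots,a_n)$ and every odd $\ell$,
\[
\nu_\ell(K(a))=\prod_{j=0}^n\sin\Bigl(\frac{\pi\ell}{2}\Bigr)\cot\Bigl(\frac{\pi\ell}{2a_j}\Bigr).
\]
\end{lemma}

\begin{proposition}\label{prop:indep}
The positive real numbers $\cot(\pi/2c)$, for integers $c\geq3$, are multiplicatively independent.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
We first deduce the theorem, and prove the two statements afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:invariance}, it suffices to treat the case $\nu(K(a))=\nu(K(b))$. Lemma~\ref{lem:cot} with $\ell=1$ gives
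\[\prod_{j=0}^n\cot\frac{\pi}{2a_j}=\prod_{j=0}^n\cot\frac{\pi}{2b_j}.\]
Exponents equal to $2$ contribute the factor $1$. By Proposition~\ref{prop:indep}, every integer $c\geq3$ occurs equally often in $a$ and in $b$. The tuples have the same length, so the same is true of $c=2$.
\end{proof}

\subsection{The signature calculation}

\begin{proof}[Proof of Lemma~\ref{lem:cot}]
For the one-variable polynomial $z^c$, the matrix $L_{z^c}$ has size $c-1$, with $1$ on the diagonal, $-1$ on one adjacent diagonal, and $0$ elsewhere~\cite{Sakamoto,AGV}. Let $C$ be a cyclic shift of the coordinates of $\C^c$. The form $\overline x^{\top}(1-C)y$ descends to the quotient of $\C^c$ by the constant vectors, and $L_{z^c}$ is its matrix in the basis given by the first $c-1$ coordinate vectors. In the basis given by unit eigenvectors of $C$, its matrix is diagonal, with entries
\[
1-e^{2\pi ik/c}=2\sin(\pi k/c)\,e^{\pi i(k/c-1/2)},\qquad 0<k<c.
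\]
So the phases of $L_{z^c}$ are the numbers $k/c-1/2$. By~\eqref{eq:TS} and~\eqref{eq:phases},
\[
\sigma_t(K(a))=\sum_{0<k_j<a_j}\sgn\cos\pi\Bigl(t+\sum_{j=0}^n\Bigl(\frac{k_j}{a_j}-\frac12\Bigr)\Bigr),
\]
which is the Hirzebruch-Brieskorn formula~\cite{Brieskorn}. For odd $\ell$, summing a geometric series gives
\[
\nu_\ell(L_{z^c})=\sum_{k=1}^{c-1}e^{\pi i\ell(k/c-1/2)}=\frac{\sin\bigl(\frac{\pi\ell}{2}-\frac{\pi\ell}{2c}\bigr)}{\sin\bigl(\frac{\pi\ell}{2c}\bigr)}=\sin\Bigl(\frac{\pi\ell}{2}\Bigr)\cot\Bigl(\frac{\pi\ell}{2c}\Bigr).
\]
The lemma now follows from~\eqref{eq:mult}.
\end{proof}

\subsection{Independence of the cotangents}
We write $\zeta_m=e^{2\pi i/m}$. We use the following classical fact: if $\chi$ is an even primitive Dirichlet character of conductor $m>1$, then
\begin{equation}\label{eq:dirichlet}
\sum_{s\in(\Z/m)^\times}\chi(s)\log|1-\zeta_m^s|\neq0.
\end{equation}
Indeed, the sum is a non-zero multiple of $L(1,\overline\chi)$, which does not vanish; see~\cite[Cor.~4.4 and Thm.~4.9]{Washington}.

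\begin{lemma}\label{lem:character}
If $m\geq5$ and $m\not\equiv2\pmod 4$, then there is an even primitive Dirichlet character of conductor $m$.
\end{lemma}

\begin{proof}
Modulo $3$ and modulo $4$ there is a unique primitive character, and it is odd. Modulo any other prime power $p^k\neq2$ there are primitive characters of both parities. This is clear for $k=1$, where $p\geq5$. For $k\geq2$, multiplying a primitive character by an odd character modulo $p$ (modulo $4$ if $p=2$) changes its parity and keeps it primitive.

Write $m$ as a product of powers of distinct primes. None of these factors is $2$, and a product of primitive characters modulo the factors is primitive. If some factor is different from $3$ and $4$, we use it to make the product even. Otherwise $m=12$, and the product is even already.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
For $c\geq3$, put
\[
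u_c=\frac{1+\zeta_{2c}}{1-\zeta_{2c}}=i\cot\frac{\pi}{2c}
\qquad\text{and}\qquad
m(c)=\begin{cases}c&\text{if $c$ is odd,}\\ 2c&\text{if $c$ is even.}\end{cases}
\]
The function $c\mapsto m(c)$ is injective. Its values are $3$ and integers $m\geq 5$ with $m\not\equiv2\pmod4$. For odd $c$, the number $-\zeta_{2c}=\zeta_c^{(c+1)/2}$ is a primitive $c$-th root of unity. So $u_c\in\Q(\zeta_{m(c)})$ for all $c$.

Suppose that $\prod_{c\in A}\cot(\pi/2c)^{e_c}=1$, where $A$ is a non-empty finite set of integers $c\geq3$ and all $e_c$ are non-zero integers. Then $\prod_{c\in A}u_c^{e_c}$ is a root of unity. Let $d\in A$ be the element for which $m=m(d)$ is largest. If $m=3$, then $A=\{3\}$, which is impossible because $\cot(\pi/6)=\sqrt3$. So Lemma~\ref{lem:character} provides an even primitive character $\chi$ of conductor $m$.

Let $M$ be the least common multiple of the $m(c)$ with $c\in A$. For $s\in(\Z/M)^\times$, let $\tau_s$ be the automorphism of $\Q(\zeta_M)$ with $\tau_s(\zeta_M)=\zeta_M^s$. Consider the homomorphism
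\[
\Lambda\colon\Q(\zeta_M)^\times\to\C,\qquad\Lambda(x)=\sum_{s\in(\Z/M)^\times}\chi(s)\log|\tau_s(x)|.
\]
It has the following three properties.
\begin{enumerate}
\item[i)] $\Lambda$ vanishes on roots of unity.
\item[ii)] $\Lambda$ vanishes on $\Q(\zeta_{m'})^\times$ for every divisor $m'<m$ of $M$.
\item[iii)] If $\eta$ is a primitive $m$-th root of unity, then $\Lambda(1-\eta)\neq0$, and $\Lambda(1-\eta^r)=\overline\chi(r)\Lambda(1-\eta)$ for all $r$ coprime to $m$.
\end{enumerate}
Property i) is clear. For ii), let $G$ be the kernel of $(\Z/M)^\times\to(\Z/m')^\times$. For $x\in\Q(\zeta_{m'})^\times$, the function $s\mapsto\log|\tau_s(x)|$ is constant on the cosets of $G$. The conductor of $\chi$ does not divide $m'$, so $\chi$ is non-trivial on $G$ and sums to zero over each coset. For iii), we have
\[
\Lambda(1-\eta)=\frac{\varphi(M)}{\varphi(m)}\sum_{s\in(\Z/m)^\times}\chi(s)\log|1-\eta^s|.
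\]
Reindexing the sum gives the second assertion, and then~\eqref{eq:dirichlet} gives the first.

By i) and ii), we have $0=\sum_{c\in A}e_c\Lambda(u_c)=e_d\Lambda(u_d)$. We reach a contradiction by showing that $\Lambda(u_d)\neq0$.

If $d$ is odd, let $\eta=-\zeta_{2d}$. Then $u_d=(1-\eta)/(1+\eta)=(1-\eta)^2/(1-\eta^2)$, so iii) yields
\[\Lambda(u_d)=\bigl(2-\overline\chi(2)\bigr)\Lambda(1-\eta)\neq0.\]
If $d$ is even, let $\eta=\zeta_{2d}$. Then $u_d=(1-\eta^{d+1})/(1-\eta)$. The kernel of $(\Z/2d)^\times\to(\Z/d)^\times$ is $\{1,d+1\}$, and $\chi$ is primitive, so $\chi(d+1)=-1$. Now iii) yields
\[\Lambda(u_d)=-2\Lambda(1-\eta)\neq0.\qedhere\]
\end{proof}

\begin{example}
The torus knots $K(3,10)$ and $K(5,6)$ form one of the pairs in~\cite{FellerPark}. Their exponents give the values $m(c)=3,20$ and $m(c)=5,12$, so they are separated by a character of conductor $20$. By~\eqref{eq:mult} and the positivity of $\nu$ on Brieskorn knots, they stay separated when any common exponents are appended.
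\end{example}

\section{Theorem~\ref{thm:stable} via Hermitian forms and new variables}\label{sec:stable}

To construct cobordisms, we rely on the following classical results.

\begin{proposition}\label{prop:classical}\leavevmode
\begin{enumerate}
\item\label{it:milnor}\cite[Thm.~8.5]{Milnor} For $n\geq3$, the knot $K_f$ is spherical if and only if the characteristic polynomial of the monodromy takes the value $\pm1$ at $1$.
\item\label{it:levine}\cite{Levine} For $n\geq3$, a knotted homotopy sphere is trivial in $\mathcal{C}_{2n-1}$ if and only if its Seifert form vanishes on a direct summand of half the rank.
\item\label{it:landherr}\cite{Landherr} Let $E=\Q(\zeta_m)$ with $m\geq3$, and let $E_0=E\cap\R$. A non-singular Hermitian form over $E$ is determined up to isometry by its rank, its signatures under the embeddings $E\to\C$, and its determinant in $E_0^\times$ modulo norms from $E^\times$.\qed
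\end{enumerate}
\end{proposition}

The condition in~\eqref{it:levine} is the same as being metabolic over $\Q$, as one sees by intersecting a rational subspace with the lattice. Also, for $n\geq3$, spherical knots with the same class in $\mathcal{C}_{2n-1}$ are cobordant in the sense of the introduction, by the $h$-cobordism theorem.

The next lemma gives a situation in which the signatures are the only obstruction to being metabolic. The passage from isometries to Hermitian forms in its proof is due to Milnor~\cite{MilnorIsom}. Given an even integer $N>0$, we call a pair $(p,q)$ of distinct primes \emph{adapted to $N$} if neither divides $N$, if $p\equiv7\pmod 8$, and if $-p$ is a square modulo every odd prime divisor of $N$. Then $-p$ is a square in $\Q_r$ for every prime $r\mid N$. Adapted pairs exist, since we may take $p\equiv-1\pmod{4N}$ by Dirichlet's theorem.

\begin{lemma}\label{lem:arith}
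Let $(p,q)$ be adapted to $N$, and let $L$ be a unimodular integer matrix such that $T=T_L$ has finite order. Suppose that the order of every eigenvalue of $T$ has the form $pqd$ with $d\mid N$. If $\nu_\ell(L)=0$ for all odd $\ell$, then $L$ is metabolic over $\Q$.
\end{lemma}

\begin{proof}
Let $\mu$ be the size of $L$, and let $\Phi_m$ denote the $m$-th cyclotomic polynomial. Since $T$ is an isometry of $L$, the space $\Q^\mu$ is the orthogonal sum of the subspaces $V_m=\ker\Phi_m(T)$, where $m=pqd$ and $d\mid N$. We fix $m$ and show that $L$ is metabolic on $V_m$.

We regard $V_m$ as a vector space over $E=\Q(\zeta)$, where $\zeta=\zeta_m$ acts as $T$. There is a unique form $S\colon V_m\times V_m\to E$, conjugate-linear in the first variable and linear in the second, with $L=\Tr_{E/\Q}\circ\, S$. The identity $L(x,y)=L(Ty,x)$ becomes $S(x,y)=\zeta\,\overline{S(y,x)}$. Hence
\[H=(1+\zeta)^{-1}S\]
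is a non-singular Hermitian form. It suffices to prove that $H$ is hyperbolic.

First, we show that the signatures of $H$ vanish. For $\beta\in\frac1{pqN}\Z/2\Z$, let $w(\beta)$ be the number of phases of $L$ that equal $\beta$. By~\eqref{eq:phases},
\[
\sum_\beta\bigl(w(\beta)-w(\beta+1)\bigr)e^{\pi i\ell\beta}=
\begin{cases}2\nu_\ell(L)&\text{if $\ell$ is odd,}\\0&\text{if $\ell$ is even.}\end{cases}
\]
All these sums are zero, so $w(\beta)=w(\beta+1)$ by Fourier inversion. Under the embedding $\zeta\mapsto e^{2\pi i\beta}$, the form $S$ becomes the sesquilinear form of $L$ on the corresponding eigenspace of $T$. Thus $H$ becomes $e^{-\pi i\beta}L/(2\cos\pi\beta)$, which has signature $\pm(w(\beta)-w(\beta+1))=0$.

In particular, $H$ has even rank $2k$. By Proposition~\ref{prop:classical}~\eqref{it:landherr}, it remains to show that $\delta=(-1)^k\det H$ is a norm from $E$ to $E_0$. By Hasse's norm theorem, this can be checked at each place of $E_0$.

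At the real places, $\delta$ is positive because the signatures vanish.

Next, consider a place above a prime $r\mid N$. Since $p\equiv3\pmod4$ and $p\mid m$, we have $E=E_0(\sqrt{-p})$. As $-p$ is a square in $\Q_r$, the place splits in $E$, and every element is a local norm.

Finally, consider a place above a prime $r\nmid N$. We may assume that it does not split. The extension $E=E_0(\zeta_p)=E_0(\zeta_q)$ of $E_0$ is unramified away from $p$ and also away from $q$, hence at all finite places. So $\delta$ is a local norm if its valuation is even, and this valuation may be computed in $E$.

Because $r\nmid N$, the numbers $pqd$ with $d\mid N$ have distinct prime-to-$r$ parts. The polynomials $\Phi_{pqd}$ are therefore pairwise coprime modulo $r$, and their resultants are units in the localization $\Z_{(r)}$. It follows that $\Z_{(r)}^\mu$ is the orthogonal sum of its intersections with the spaces $V_{pqd}$. Hence $L$ is unimodular on $\Gamma=\Z_{(r)}^\mu\cap V_m$.

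The ring $R=\Z_{(r)}[\zeta]$ is a semilocal Dedekind domain, hence a principal ideal domain, so $\Gamma$ is a free $R$-module of rank $2k$. The dual of $R$ under the trace pairing is $\Phi_m'(\zeta)^{-1}R$. Thus unimodularity means that the matrix of $\Phi_m'(\zeta)S$ in an $R$-basis of $\Gamma$ lies in $\mathrm{GL}_{2k}(R)$. In that basis,
\[
\det H\in\bigl((1+\zeta)\,\Phi_m'(\zeta)\bigr)^{-2k}R^\times,
\]
and this has even valuation at every prime of $R$.
\end{proof}

We can now specify the polynomial $h$ of Theorem~\ref{thm:stable}.

\begin{proposition}\label{prop:explicit}
Let $f_i$ and $e_i$ be as in Theorem~\ref{thm:stable}, with $\sum_ie_i\nu(K_{f_i})=0$. Let $N$ be even with $T_{L_{f_i}}^N=1$ for all $i$, and let $(p,q)$ be adapted to $N$. Let $h$ be a Brieskorn polynomial in new variables with exponents $p,q,c_1,\dots,c_v$, where every $c_j$ divides $N$ and every odd prime divisor of $N$ is among the $c_j$. Then the knots $K_{f_i+h}$ are spherical, and $\sum_ie_i[K_{f_i+h}]=0$.
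\end{proposition}

\begin{proof}
The polynomials $f_i+h$ have at least four variables, so Proposition~\ref{prop:classical} applies to them. By the proof of Lemma~\ref{lem:cot}, the eigenvalues of $T_{L_{z^c}}$ are $-\zeta_c^k$ with $0<k<c$. Since $N$ is even, \eqref{eq:TS} shows that every eigenvalue of $T_{L_{f_i+h}}$ is the product of an $N$-th root of unity and a primitive $pq$-th root of unity. Its order is therefore $pqd$ for some $d\mid N$, and the same holds for the eigenvalues of the monodromy. As $\Phi_{pqd}(1)=1$, the knots $K_{f_i+h}$ are spherical.

Let $L$ be the block sum, over all $i$, of $|e_i|$ copies of $\sgn(e_i)L_{f_i+h}$. Up to sign, it is a Seifert matrix of a knot representing $\sum_ie_i[K_{f_i+h}]$. By~\eqref{eq:mult}, for odd $\ell$ we have
\[
\nu_\ell(L)=\nu_\ell(L_h)\sum_ie_i\nu_\ell(L_{f_i}).
\]
If $\ell$ and $N$ have a common prime divisor $r$, then $r$ is odd and is an exponent of $h$. Since $\cot(\pi\ell/2r)=0$, Lemma~\ref{lem:cot} gives $\nu_\ell(L_h)=0$. Otherwise $\ell$ is coprime to $2N$. In that case, by~\eqref{eq:phases}, the automorphism $\zeta_{2N}\mapsto\zeta_{2N}^\ell$ of $\Q(\zeta_{2N})$ takes $\nu_1(L_{f_i})$ to $\nu_\ell(L_{f_i})$. Hence $\sum_ie_i\nu_\ell(L_{f_i})=0$.

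Thus $\nu_\ell(L)=0$ for all odd $\ell$. Lemma~\ref{lem:arith} and Proposition~\ref{prop:classical}~\eqref{it:levine} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
One implication is Proposition~\ref{prop:explicit}. For the other, suppose that $\sum_ie_i[K_{f_i+h}]=0$. The corresponding block sum of Seifert matrices is then metabolic, so~\eqref{eq:mult} gives $\nu(K_h)\sum_ie_i\nu(K_{f_i})=0$. By Lemma~\ref{lem:cot}, we have $\nu(K_h)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For~\eqref{it:dep}, recall that $\cot(\pi/8)=1+\sqrt2$. By Lemma~\ref{lem:cot},
\[
\nu(K(4,4))=3+2\sqrt2=2\,\nu(K(2,4))+\nu(K(2,2)).
\]
We apply Proposition~\ref{prop:explicit} with $N=4$, with $(p,q)=(7,3)$, and with $n-3$ further exponents equal to $2$.

For~\eqref{it:wh}, let $L$ be the normalized Seifert matrix of $z_0^6+z_0z_1^2$, the simple singularity $D_7$. In a suitable basis, $L+L^{\top}$ is the Cartan matrix of $D_7$ and $-T_L$ is a Coxeter element~\cite{AGV}. The eigenvalues of the latter are $e^{2\pi ik/12}$ with $k\in\{1,3,5,6,7,9,11\}$. Since $L+L^{\top}$ is positive definite, each phase $\beta$ satisfies $\cos\pi\beta>0$. The phases are therefore the numbers $k/12-1/2$, and
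\[
\nu_1(L)=1+2\cos\tfrac{\pi}{12}+2\cos\tfrac{3\pi}{12}+2\cos\tfrac{5\pi}{12}=1+\sqrt2+\sqrt6.
\]
Let $f_1=z_0^6+z_1^{12}+z_2^2+z_3^2$ and $f_2=z_0^6+z_0z_1^2+z_2^4+z_3^4$. We have $\cot(\pi/12)=2+\sqrt3$ and $\cot(\pi/24)=2+\sqrt2+\sqrt3+\sqrt6$, so
\begin{align*}
\nu(K_{f_1})&=(2+\sqrt3)(2+\sqrt2+\sqrt3+\sqrt6)=7+5\sqrt2+4\sqrt3+3\sqrt6,\\
\nu(K_{f_2})&=(1+\sqrt2+\sqrt6)(3+2\sqrt2)=7+5\sqrt2+4\sqrt3+3\sqrt6.
\end{align*}
We apply Proposition~\ref{prop:explicit} with $N=12$, with $(p,q)=(23,5)$, and with
\[h=z_4^{23}+z_5^5+z_6^3+\dots+z_n^3.\]
It shows that the knots of $f=f_1+h$ and $g=f_2+h$ are spherical and cobordant. Their Milnor numbers are $55\,\mu(h)$ and $63\,\mu(h)$, respectively.
\end{proof}

\begin{thebibliography}{AGV88}

\bibitem[AGV88]{AGV}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko.
\emph{Singularities of differentiable maps. Vol.~II}.
Birkh\"auser, 1988.

\bibitem[AB68]{AtiyahBott}
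M.~F. Atiyah and R.~Bott.
A Lefschetz fixed point formula for elliptic complexes. II. Applications.
\emph{Ann. of Math.} 88, 1968.

\bibitem[Bas66]{Bass}
H.~Bass.
Generators and relations for cyclotomic units.
\emph{Nagoya Math. J.} 27, 1966.

\bibitem[BM97]{BlanloeilMichel}
V.~Blanl{\oe}il and F.~Michel.
A theory of cobordism for non-spherical links.
\emph{Comment. Math. Helv.} 72, 1997.

\bibitem[BS11]{BS1}
V.~Blanl{\oe}il and O.~Saeki.
Cobordism of algebraic knots defined by Brieskorn polynomials.
\emph{Tokyo J. Math.} 34, 2011.

\bibitem[BS]{BS2}
V.~Blanl{\oe}il and O.~Saeki.
Cobordism of algebraic knots defined by Brieskorn polynomials,~II.
Available on arXiv.

\bibitem[Bri66]{Brieskorn}
E.~Brieskorn.
Beispiele zur Differentialtopologie von Singularit\"aten.
\emph{Invent. Math.} 2, 1966.

\bibitem[DBM93]{DuBoisMichel}
P.~Du~Bois and F.~Michel.
Cobordism of algebraic knots via Seifert forms.
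\emph{Invent. Math.} 111, 1993.

\bibitem[Dur75]{Durfee}
A.~H. Durfee.
Knot invariants of singularities.
In \emph{Algebraic geometry (Arcata, 1974)}, Proc. Sympos. Pure Math. 29. Amer. Math. Soc., 1975.

\bibitem[FP20]{FellerPark}
P.~Feller and J.~Park.
A note on the four-dimensional clasp number of knots.
arXiv preprint, 2020.

\bibitem[Fra35]{Franz}
W.~Franz.
\"Uber die Torsion einer \"Uberdeckung.
\emph{J. Reine Angew. Math.} 173, 1935.

\bibitem[Lan36]{Landherr}
W.~Landherr.
\"Aquivalenz Hermitescher Formen \"uber einem beliebigen algebraischen Zahlk\"orper.
\emph{Abh. Math. Sem. Univ. Hamburg} 11, 1936.

\bibitem[L\^e72]{Le}
L\^e D\~ung Tr\'ang.
Sur les n{\oe}uds alg\'ebriques.
\emph{Compositio Math.} 25, 1972.

\bibitem[Lev69]{Levine}
J.~Levine.
Knot cobordism groups in codimension two.
\emph{Comment. Math. Helv.} 44, 1969.

\bibitem[Lit79]{Litherland}
R.~A. Litherland.
Signatures of iterated torus knots.
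In \emph{Topology of low-dimensional manifolds}, Lecture Notes in Math. 722. Springer, 1979.

\bibitem[Mil68]{Milnor}
J.~Milnor.
\emph{Singular points of complex hypersurfaces}.
Ann. of Math. Studies 61. Princeton University Press, 1968.

\bibitem[Mil69]{MilnorIsom}
J.~Milnor.
On isometries of inner product spaces.
\emph{Invent. Math.} 8, 1969.

\bibitem[Sak74]{Sakamoto}
K.~Sakamoto.
The Seifert matrices of Milnor fiberings defined by holomorphic functions.
\emph{J. Math. Soc. Japan} 26, 1974.

\bibitem[Tri69]{Tristram}
A.~G. Tristram.
Some cobordism invariants for links.
\emph{Proc. Cambridge Philos. Soc.} 66, 1969.

\bibitem[Was97]{Washington}
L.~C. Washington.
\emph{Introduction to cyclotomic fields}.
Second edition. Springer, 1997.

\bibitem[YS78]{YoshinagaSuzuki}
E.~Yoshinaga and M.~Suzuki.
On the topological types of singularities of Brieskorn-Pham type.
\emph{Sci. Rep. Yokohama Nat. Univ. Sect.~I} 25, 1978.

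\end{thebibliography}
\end{document}
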